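\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\parskip \medskipamount

\newcommand{\F}{\mathbb{F}}
\newcommand{\dual}{\widehat{\mathbb{F}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{\bf Cutoff for the square-and-add chain and its dependence on the basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square-and-add chain on the field with $2^d$ elements squares its current position and then, with probability $1/2$, adds a random element of a fixed basis. Diaconis, He and Isaacs showed that it mixes at time $\frac12 d\log d$ for normal bases and for certain cyclotomic bases, just as it does without the squaring. They left open how much the choice of basis can affect the rate of convergence. We answer this question. For almost every irreducible polynomial of degree $d$, the chain driven by the associated polynomial basis has cutoff at time $2d/\log_2 d$, the earliest time that entropy allows. We also determine all the possible cutoff times: up to factors $1+o(1)$, they are exactly the sequences between $2d/\log_2 d$ and $\frac12 d\log d$. A uniformly random basis has a Gaussian profile, and some bases have no cutoff.

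MSC 2020 \emph{subject classifications.} Primary 60J10; secondary 11T30.
\end{abstract}

\section{Introduction}

This paper concerns a Markov chain on a finite field of characteristic two, and the way its mixing time depends on the basis from which its increments are drawn. The chain was introduced by Diaconis, He and Isaacs in~\cite{DHI}.

\begin{definition}[Square-and-add chain]\label{def:chain}
Let $\F$ be the field with $2^d$ elements and let $B=(b_0,\ldots,b_{d-1})$ be a basis of $\F$ over $\F_2$. Let $\xi_0,J_0,\xi_1,J_1,\ldots$ be independent, with $\xi_i$ uniform on $\{0,1\}$ and $J_i$ uniform on $\{0,\ldots,d-1\}$. The square-and-add chain with basis $B$ is given by
\[
X_{t+1}=X_t^2+\xi_t\, b_{J_t}.
\]
We denote its transition matrix by $P_B$. The uniform measure $\pi$ on $\F$ is invariant for $P_B$.
\end{definition}

\begin{definition}[Polynomial and normal bases]\label{def:bases}
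If $f\in\F_2[x]$ is irreducible of degree $d$ and $\alpha\in\F$ is a root of $f$, we call $B_f=(1,\alpha,\ldots,\alpha^{d-1})$ the polynomial basis associated with $f$. Different roots give isomorphic chains. A normal basis is a basis $(e_0,\ldots,e_{d-1})$ with $e_{i+1}=e_i^2$ for all $i$, where indices are read modulo $d$.
\end{definition}

For $\varepsilon\in(0,1)$ we set
\[
\dist_B(t)=\max_{x\in\F}\|P_B^t(x,\cdot)-\pi\|_{\rm TV}
\quad\text{and}\quad
\tmix(B,\varepsilon)=\min\{t\ge0:\dist_B(t)\le\varepsilon\}.
\]
A sequence of bases $B_d$ of the fields $\F_{2^d}$ has \emph{cutoff at time $T_d$} if $\tmix(B_d,\varepsilon)/T_d\to1$ as $d\to\infty$ for every $\varepsilon\in(0,1)$.

\emph{Notation}: All limits are taken as $d\to\infty$, and ``with high probability'' means with probability tending to $1$. We write $\log$ for the natural logarithm and put $L=\log_2d$. The binary entropy function is $h(p)=-p\log_2p-(1-p)\log_2(1-p)$, and $\Phi$ is the standard normal distribution function.

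Without the squaring, the chain is the lazy walk on the hypercube, which has cutoff at time $\frac12d\log d$. It is shown in~\cite{DHI} that this time is an upper bound for the square-and-add chain with any basis. It is also shown there that the bound is attained by normal bases, and by the polynomial basis of $1+x+\cdots+x^d$ whenever this polynomial is irreducible. In these examples squaring brings no gain. The authors note that the spectrum of $P_B$ depends on $B$, and they leave open the extent to which the basis can affect the rate of convergence~\cite[Section~1]{DHI}.

Our first result shows that the cyclotomic example is exceptional. For almost every polynomial basis, squaring accelerates the walk by a factor of order $(\log d)^2$.

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ such that, for all large $d$, all but a proportion $2^{-d/L^2}$ of the irreducible polynomials $f\in\F_2[x]$ of degree $d$ have the following property. For every $\varepsilon\in(0,1)$, provided $d\ge d_0(\varepsilon)$,
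\[
\left|\tmix(B_f,\varepsilon)-\frac{2d}{\log_2d}\right|\le C\,\frac{d\log\log d}{(\log d)^2}.
\]
In particular, any sequence of such bases has cutoff at time $2d/\log_2d$.
\end{theorem}

One increment of the chain carries $1+L/2$ bits of entropy, so we define the \emph{entropic time} to be
\[
t_*=\frac{d}{1+L/2}=(1+o(1))\frac{2d}{\log_2d}.
\]
No basis mixes before $t_*$, and a uniformly random basis is as fast as possible even on the scale of the cutoff window.

\begin{theorem}\label{thm:uniform}
Fix $c\in\mathbb R$ and let $t=\lfloor t_*+c\sqrt{t_*}\rfloor$. Then $\dist_B(t)\ge\Phi(-c)-o(1)$, uniformly over all bases $B$. If $B$ is chosen uniformly at random among all bases of $\F$, then $\dist_B(t)\to\Phi(-c)$ in probability.
\end{theorem}

We next show that every time between the two extremes occurs.

\begin{theorem}\label{thm:range}
Let $(T_d)$ be a sequence of positive numbers. There is a sequence of bases with cutoff at time $T_d$ if and only if
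\[
(2-o(1))\frac{d}{\log_2d}\le T_d\le\left(\frac12+o(1)\right)d\log d.
\]
Moreover, there is a sequence of bases $B_d$ such that $\tmix(B_d,\varepsilon)=(1+o(1))\,d\log\frac1{2\varepsilon}$ for every $\varepsilon\le1/20$. This sequence has no cutoff.
\end{theorem}

For a normal basis the matrix $P_B$ has the eigenvalue $1-1/d$. One ingredient of Theorem~\ref{thm:poly} is that typical polynomial bases have a spectral gap of constant order.

\begin{prop}\label{prop:gap}
For all large $d$ and all but a proportion $2^{-d/20}$ of the irreducible polynomials $f$ of degree $d$, the operator $P_{B_f}^2$ has norm at most $e^{-1/15}$ on the functions of mean zero in $\mathcal L^2(\pi)$.
\end{prop}

\subsection{Related work}

Acceleration by a deterministic map goes back to Chung, Diaconis and Graham~\cite{CDG}. Chatterjee and Diaconis~\cite{CD} showed that most bijections accelerate a fairly general chain and asked for concrete examples. Ben-Hamou and Peres~\cite{BP} proved cutoff at an entropic time for a uniformly random bijection, under conditions on the chain. On the $d$-dimensional hypercube, Diaconis and Graham~\cite{DG} analysed an affine walk, and Levin and Tankala~\cite{LT} found a shift-register chain with cutoff at time $d$. For other algebraic maps we refer to~\cite{BV,DM,EV,He}. The chain $X_{t+1}=X_t^2\pm1$ on a large prime field, which motivated~\cite{DHI}, is a different problem and we do not address it.

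Our proofs draw on several known ideas. Bounding a truncated $\mathcal L^2$ norm at the entropic time and then applying a spectral estimate is the strategy of Berestycki, Lubetzky, Peres and Sly~\cite{BLPS}. Eberhard and Varj\'u~\cite{EV} and Breuillard and Varj\'u~\cite{BV} used it for affine recursions, together with an average over the modulus or the multiplier. Truncated second moments over random generators appear in the work of Hermon and Olesker-Taylor~\cite{HOT}. Lemma~\ref{lem:fold} is a block version of the rearrangement bound in~\cite[Section~2]{DHI}. The estimates of Section~\ref{sec:fourier} are counting arguments of Gilbert--Varshamov type, as used in coding theory~\cite{MS}.

\subsection{Organisation}

Section~\ref{sec:overview} describes the ideas of the proofs, and Section~\ref{sec:general} contains estimates valid for every basis. In Section~\ref{sec:fourier} we bound the Fourier coefficients of the chain, which gives Proposition~\ref{prop:gap} and the example without cutoff. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform} and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}. Section~\ref{sec:range} completes the proof of Theorem~\ref{thm:range}. Two counting lemmas are proved in the appendix.

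\section{Overview}\label{sec:overview}

Squaring is linear over $\F_2$, so the position at time $t$ is a sum of independent terms. For Theorems~\ref{thm:poly} and~\ref{thm:range} we first show that, at the predicted time and outside an event of small probability, the $\mathcal L^2$ norm of this sum is not too large. A uniform bound on the Fourier coefficients then removes the remaining distance in a negligible number of steps.

\subsection{Polynomial bases}

Started from $0$, the chain at time $t$ is the value at $\alpha$ of a random polynomial over $\F_2$. Two independent copies collide when $f$ divides the difference of their polynomials, and we estimate the chance of this by averaging over $f$. The difficulty is that the degree doubles at every step. Counting the divisors of the difference therefore loses a factor of about $2^t$. Even with a constant spectral gap, removing this factor takes a further time of order $t$, which is too long for a proof of cutoff.

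To avoid this loss we cut time into $R$ windows of length $s=t/R$. We compare the chain with a folded chain that performs only $s$ squarings and adds $R$ increments at a time. Folding can only increase our bound on the $\mathcal L^2$ norm, and it reduces the loss from $2^t$ to $2^s$. Its price is about $\log_2R$ bits of entropy per non-zero increment. For $R$ of order $\log d$ both errors are negligible.

For the spectral gap we use that a linear functional, evaluated along the powers of $\alpha$, gives a recurrence sequence whose first $2d$ terms determine $f$. If the functional decays slowly for two consecutive steps, then about $3d/2$ of these terms are almost all zero. There are too few such sequences to account for most polynomials.

\subsection{Intermediate times}

For Theorem~\ref{thm:range} we randomise $m$ of the elements of a normal basis. The position then splits into a lazy hypercube walk and a second term, which records when the randomised elements were used. By time $T$ they have been used about $K=mT/(2d)$ times, and each use supplies about $L$ bits of entropy. Cutoff occurs when $KL$ equals the entropy that the hypercube walk still lacks. By choosing $m$ we can place this time anywhere in the permitted range. The main point to check is that few pairs of trajectories differ by an element of a small subspace invariant under squaring.

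\section{Estimates for a general basis}\label{sec:general}

Let $\sigma(x)=x^2$, which is an invertible $\F_2$-linear map of $\F$. Reversing the order of the increments shows that, when $X_0=x$, the variable $X_t$ has the law of $\sigma^tx+Z_t$, where
\begin{equation}\label{eq:Z}
Z_t=\sum_{i=0}^{t-1}\xi_i\,\sigma^i(b_{J_i}).
\end{equation}
Hence $\dist_B(t)$ is the total variation distance between the law of $Z_t$ and $\pi$. It is non-increasing in $t$. We use the same notation when $B$ is an arbitrary $d$-tuple of elements of $\F$.

By the normal basis theorem~\cite[Theorem~2.35]{LN}, the field $\F$ is isomorphic to $\F_2[x]/(x^d-1)$ as a module over $\F_2[x]$, where $x$ acts on $\F$ by $\sigma$. We shall also use that $m$ independent uniform vectors of $\F_2^m$ form a basis with probability $\prod_{k=1}^m(1-2^{-k})>1/4$.

Let $\dual$ be the set of $\F_2$-linear maps $\varphi:\F\to\F_2$. For a measure $\nu$ on $\F$ we write $\widehat\nu(\varphi)=\sum_x\nu(x)(-1)^{\varphi(x)}$ and
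\[
\|\nu\|^2=2^d\sum_{x\in\F}\nu(x)^2=\sum_{\varphi\in\dual}\widehat\nu(\varphi)^2.
\]
The \emph{weight} of $\varphi$ is $w(\varphi)=|\{j:\varphi(b_j)=1\}|$. By independence,
\begin{equation}\label{eq:coefficient}
\E{(-1)^{\varphi(Z_n)}}=\prod_{i=0}^{n-1}\left(1-\frac{w(\varphi\sigma^i)}{d}\right).
\end{equation}
We let $\kappa(n)$ be the maximum of~\eqref{eq:coefficient} over $\varphi\ne0$. The operator $P_B$ maps the character $(-1)^{\varphi}$ to $(1-w(\varphi)/d)(-1)^{\varphi\sigma}$, so $\kappa(n)$ is the norm of $P_B^n$ on functions of mean zero.

\begin{lemma}\label{lem:finish}
Let $\G$ be an event determined by $(\xi_i,J_i)_{i<t}$ and let $\nu=\pr{Z_t\in\cdot\,,\G}$. Then for all $n\ge0$,
\[
\dist_B(t+n)\le\pr{\G^c}+\tfrac12\,\kappa(n)\,\|\nu\|.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\sigma^tZ_n$ and let $\nu'=\pr{Z_t\in\cdot\,,\G^c}$. The law of $Z_{t+n}$ is $\nu*\mu+\nu'*\mu$. The $\ell^1$ distance between $\nu'*\mu$ and $\pr{\G^c}\pi$ is at most $2\pr{\G^c}$. By Cauchy--Schwarz and Parseval, the squared $\ell^1$ distance between $\nu*\mu$ and $\pr{\G}\pi$ is at most
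\[
\sum_{\varphi\ne0}\widehat\nu(\varphi)^2\,\widehat\mu(\varphi)^2\le\kappa(n)^2\|\nu\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fold}
Let $\tau_1,\ldots,\tau_R$ be permutations of a finite set $\Omega$ and let $a_1,\ldots,a_R:\Omega\to[0,\infty)$. Then
\[
\sum_{\omega\in\Omega}\prod_{v=1}^Ra_v(\tau_v\omega)\le\frac1R\sum_{v=1}^R\sum_{\omega\in\Omega}a_v(\omega)^R.
\]
\end{lemma}

\begin{proof}
Apply the inequality between the arithmetic and geometric means to each product, and then sum over $\omega$.
\end{proof}

Taking $R=t$ and the permutations $\varphi\mapsto\varphi\sigma^i$ recovers the bound of~\cite{DHI}. Namely, for every basis $B$,
\begin{equation}\label{eq:cube}
\|\pr{Z_t\in\cdot}\|^2\le\sum_{k=0}^d\binom dk\left(1-\frac kd\right)^{2t}\le\exp\left(de^{-2t/d}\right).
\end{equation}
Since $4\,\dist_B(t)^2\le\|\pr{Z_t\in\cdot}\|^2-1$, it follows that
\begin{equation}\label{eq:upper}
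\tmix(B,\varepsilon)\le\tfrac12d\log d+O_\varepsilon(d).
\end{equation}

\section{Controlling the Fourier coefficients}\label{sec:fourier}

\subsection{Polynomial bases}

For $d\ge4$ there are at least $2^d/(2d)$ irreducible polynomials of degree $d$ over $\F_2$, by Gauss's formula~\cite[Theorem~3.25]{LN}.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Call $f$ \emph{bad} if, for the basis $B_f$, there is $\varphi\ne0$ with $w(\varphi)+w(\varphi\sigma)\le d/15$. If $f$ is not bad, then $\kappa(2)\le e^{-1/15}$ by~\eqref{eq:coefficient}. It therefore suffices to count the bad polynomials.

Let $f=x^d+\sum_{b<d}c_bx^b$ be bad, choose such a $\varphi$, and set $u_n=\varphi(\alpha^n)$. We claim that $(u_0,\ldots,u_{2d-1})$ determines $f$. The bilinear form $(\beta,\gamma)\mapsto\varphi(\beta\gamma)$ is non-degenerate, because $\F$ is a field and $\varphi\neq0$. Its matrix in the basis $B_f$ is $(u_{a+b})_{a,b<d}$, which is thus invertible. The coefficients of $f$ are then the unique solution of the system
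\[
\sum_{b<d}u_{a+b}\,c_b=u_{a+d},\qquad 0\le a<d,
\]
and the claim follows.

Now $w(\varphi)$ counts the ones among $u_0,u_1,\ldots,u_{d-1}$, and $w(\varphi\sigma)$ counts the ones among $u_0,u_2,\ldots,u_{2d-2}$. These two lists together cover $\lfloor3d/2\rfloor$ positions, which contain at most $d/15$ ones. The other $\lceil d/2\rceil$ positions are unrestricted. By the entropy bound for the volume of a Hamming ball, the number of such strings is at most
\[
2^{\lceil d/2\rceil}\cdot2^{(3d/2)h(2/45)}\le2\cdot2^{0.9d},
\]
as $h(2/45)<4/15$. The proportion of bad polynomials is at most $4d\,2^{-0.1d}$, which is less than $2^{-d/20}$ for large $d$.
\end{proof}

\subsection{Bases containing random elements}

\begin{lemma}\label{lem:randomgap}
Let $W$ be a subspace of $\F$ with $\sigma W=W$, and let $m=m(d)\le d$ tend to infinity. Suppose that $m$ of the entries of $B$ are independent and uniform on $W$. Then with high probability, for all $n\ge0$ and all $\varphi\in\dual$ which do not vanish identically on $W$,
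\[
\prod_{i=0}^{n-1}\left(1-\frac{w(\varphi\sigma^i)}d\right)\le\exp\left(3-\frac{mn}{4d}\right).
\]
\end{lemma}

\begin{proof}
For a non-zero linear functional $\psi$ on $W$, let $\ell(\psi)$ be the dimension of the span of $\psi,\psi\sigma,\psi\sigma^2,\ldots$. The first $\ell(\psi)$ of these functionals are linearly independent, and $\ell(\psi\sigma)=\ell(\psi)$.

Every ideal of $\F_2[x]/(x^d-1)$ is principal, so $W$ is spanned by the orbit $(\sigma^iv)_{i\ge0}$ of a single vector. The functional $\psi$ is determined by the sequence $\psi(\sigma^iv)$, which satisfies a linear recurrence of order $\ell(\psi)$. Counting recurrences and initial values, we see that at most $4^\ell$ functionals have $\ell(\psi)=\ell$.

Let $s=\lceil8d/m\rceil$ and $\ell'(\psi)=\min\{\ell(\psi),s\}$. Consider the bits $\psi(\sigma^ib)$, where $i<\ell'(\psi)$ and $b$ runs over the $m$ random entries. They are independent and uniform. By Hoeffding's inequality, the probability that fewer than a quarter of them equal $1$ is at most $e^{-m\ell'(\psi)/8}$. The probability that this happens for some $\psi\neq0$ is at most
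\[
\sum_{\ell\ge1}4^\ell e^{-m\ell/8}+2^de^{-ms/8}=o(1).
\]
Suppose that it happens for no $\psi\ne0$, and let $\psi$ be the restriction of $\varphi$ to $W$. The set $\{0,\ldots,n-1\}$ contains disjoint intervals of length $\ell'(\psi)$ which cover all but at most $s$ of its points. Applying the above to the corresponding shifts of $\psi$ gives
\[
\sum_{i<n}w(\varphi\sigma^i)\ge\frac{m(n-s)}4\ge\frac{mn}4-3d,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range} (bases without cutoff)]
Let $W$ be the kernel of the trace $\Tr:\F\to\F_2$. Fix $b_0\notin W$ and let $b_1,\ldots,b_{d-1}$ be independent and uniform on $W$. With probability at least $1/4-o(1)$, these elements form a basis which satisfies the conclusion of Lemma~\ref{lem:randomgap} with $m=d-1$. We fix such a basis.

Let $t=\lfloor cd\rfloor$, where $c\ge2$ is fixed. Since $\Tr\circ\sigma=\Tr$ and $w(\Tr)=1$, the coefficient~\eqref{eq:coefficient} at $\varphi=\Tr$ is $(1-1/d)^t$. The squares of the coefficients at the other non-zero functionals sum to at most
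\[
2^d\exp\left(6-\frac{(d-1)t}{2d}\right)=o(1).
\]
The law of $Z_t$ is thus within $o(1)$, in total variation, of the measure whose density with respect to $\pi$ is $1+(1-1/d)^t(-1)^{\Tr}$. Hence $\dist_B(t)\to e^{-c}/2$. Since $e^{-2}/2>1/20$, this gives the stated mixing times.
\end{proof}

\section{Uniformly random bases}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $N=\sum_{i<t}\xi_i$. Fix $\eta>0$ and set $n_\pm=t/2+(-c\pm\eta)\sqrt t/2$. The definition of $t_*$ gives
\begin{equation}\label{eq:npm}
t+n_\pm L-d=(\pm\eta+o(1))\,L\sqrt t/2.
\end{equation}
On the event $\{N\le n_-\}$ the variable $Z_t$ takes at most $2^td^{n_-}$ values, and this number is $o(2^d)$ by~\eqref{eq:npm}. So for every tuple $B$,
\[
\dist_B(t)\ge\pr{N\le n_-}-o(1)=\Phi(-c-\eta)-o(1).
\]
Letting $\eta\to0$ proves the lower bound.

For the upper bound, let $b_0,\ldots,b_{d-1}$ be independent and uniform on $\F$. Fix a large constant $A$ and an integer $n$ with $n_+\le n\le t/2+A\sqrt t$. Let $\nu_n$ be the law of $Z_t$ given $B$ and given $N=n$. We can write
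\begin{equation}\label{eq:Pj}
Z_t=\sum_jp_j(\sigma)b_j,\qquad\text{where}\quad p_j(x)=\sum_{i<t:\ \xi_i=1,\ J_i=j}x^i.
\end{equation}
Take two independent trajectories with $N=n$, with endpoints $Z_t,Z_t'$ and polynomials $p_j,p_j'$. Then $\E{\|\nu_n\|^2}=2^d\,\pr{Z_t=Z_t'}$. We call $J_i$ a \emph{label} if $\xi_i=1$, and distinguish three cases.

(1) Some value $j$ occurs exactly once among the $2n$ labels. Then $p_j+p_j'$ is a monomial, so the probability over $B$ that $Z_t=Z_t'$ is $2^{-d}$.

(2) No value occurs exactly once, but $p_j\ne p_j'$ for some $j$. There are then at most $n$ distinct labels, which has probability at most $\binom dn(n/d)^{2n}\le(en/d)^n$. The map $b\mapsto(p_j+p_j')(\sigma)b$ is a non-constant polynomial of degree less than $2^t$. So the probability over $B$ that $Z_t=Z_t'$ is at most $2^{t-d}$.

(3) We have $p_j=p_j'$ for all $j$. This has probability $\binom tn^{-1}d^{-n}$.

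Adding the three contributions, we obtain
\[
\E{\|\nu_n\|^2}-1\le2^t\left(\frac{en}d\right)^n+\frac{2^d}{\binom tnd^n}.
\]
The first term on the right tends to $0$, since $t/3\le n\le t=o(d)$. The second tends to $0$ by~\eqref{eq:npm}, since $\binom tn=2^{t-O(\log t)}$. Both estimates are uniform in $n$. As $4\|\nu_n-\pi\|_{\rm TV}^2\le\|\nu_n\|^2-1$, we deduce that
\[
\limsup_{d\to\infty}\E{\dist_B(t)}\le\Phi(-c+\eta)+\Phi(-2A).
\]
We let $\eta\to0$ and $A\to\infty$. Together with the lower bound, which holds for every tuple, this shows that $\dist_B(t)\to\Phi(-c)$ in probability. The convergence survives conditioning on $B$ being a basis, because that event has probability at least $1/4$.
\end{proof}

\section{Polynomial bases}\label{sec:poly}

In this section $f$ is uniform among the irreducible polynomials of degree $d$, the basis is $B_f$, and $d$ is large. We set
\begin{equation}\label{eq:parameters}
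R=\lceil L\rceil,\qquad k=\left\lceil\frac{d}{R\log_2(d/(7R))}\right\rceil,\qquad s=\left\lceil2k\left(1+\frac1R\right)\right\rceil.
\end{equation}
Note that $s=(2+o(1))d/L^2$ and $2Rk\le d$. For $\varphi\in\dual$ we let
\[
\lambda(\varphi)=\frac1d\sum_{j=0}^{d-1}(-1)^{\varphi(\alpha^j)}.
\]
The following lemma bounds the collision probability of the folded chain before reduction modulo $f$. We prove it in Appendix~\ref{app:counting}.

\begin{lemma}\label{lem:pairing}
Let $I$ be a set of $k$ non-negative integers. Let $J_{i,a}$, for $i\in I$ and $1\le a\le2R$, be independent and uniform on $\{0,\ldots,d-1\}$. Then the polynomial
\[
Q(x)=\sum_{i\in I}\sum_{a=1}^{2R}x^{2^iJ_{i,a}}\in\F_2[x]
\]
is zero with probability at most $(7R/d)^{Rk}$.
\end{lemma}

\begin{lemma}\label{lem:window}
For a subset $I$ of $\{0,\ldots,s-1\}$ of size $k$, let $S_f(I)=\sum_{\varphi\in\dual}\prod_{i\in I}\lambda(\varphi\sigma^i)^{2R}$. Then
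\[
\E{S_f(I)}\le1+d\,2^s.
\]
\end{lemma}

\begin{proof}
Let $Q$ be as in Lemma~\ref{lem:pairing} and independent of $f$. Given $f$, the product $\prod_{i\in I}\lambda(\varphi\sigma^i)^{2R}$ is the expectation of $(-1)^{\varphi(Q(\alpha))}$. Summing over $\varphi$ and averaging over $f$ gives
\[
\E{S_f(I)}=2^d\,\pr{f\text{ divides }Q}.
\]
By Lemma~\ref{lem:pairing} and the choice of $k$, we have $\pr{Q=0}\le2^{-d}$. If $Q\ne0$, then its degree is less than $d\,2^{s-1}$, so it has at most $2^{s-1}$ irreducible factors of degree $d$. The probability that $f$ is one of them is at most $2^{s-1}\cdot2d\,2^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Theorem~\ref{thm:uniform} gives $\tmix(B,\varepsilon)\ge t_*-O_\varepsilon(\sqrt{t_*})$ for every basis. Since $t_*=2d/L-O(d/L^2)$, this is the required lower bound.

For the upper bound let $t=Rs$, and divide $\{0,\ldots,t-1\}$ into $R$ consecutive windows of length $s$. Let $\G$ be the event that each window contains at least $k$ times $i$ with $\xi_i=1$. By Hoeffding's inequality,
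\[
\pr{\G^c}\le R\exp\left(-\frac{2k^2}{R^2s}\right)=o(1).
\]
On $\G$, for $0\le v<R$, let $I_v$ consist of the $k$ smallest $i\in\{0,\ldots,s-1\}$ with $\xi_{vs+i}=1$. These sets do not depend on $f$.

Given $\xi=(\xi_i)_{i<t}$, the Fourier coefficient of $Z_t$ at $\varphi$ is $\prod_{i<t:\,\xi_i=1}\lambda(\varphi\sigma^i)$. Using $|\lambda|\le1$ and then Lemma~\ref{lem:fold}, we have on $\G$
\[
\sum_{\varphi}\prod_{i<t:\,\xi_i=1}\lambda(\varphi\sigma^i)^2
\le\sum_\varphi\prod_{v=0}^{R-1}\prod_{i\in I_v}\lambda(\varphi\sigma^{vs}\sigma^i)^2
\le\frac1R\sum_{v=0}^{R-1}S_f(I_v).
\]
For fixed $f$, let $\nu_f=\pr{Z_t\in\cdot\,,\G}$. By Jensen's inequality, $\|\nu_f\|^2$ is at most the expectation over $\xi$ of the left-hand side multiplied by the indicator of $\G$. Lemma~\ref{lem:window} now gives $\E{\|\nu_f\|^2}\le1+d\,2^s$. By Markov's inequality, $\|\nu_f\|^2\le8^s$ outside a proportion $2^{-s}$ of the polynomials.

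We discard these polynomials and those excluded in Proposition~\ref{prop:gap}. The discarded proportion is at most $2^{-s}+2^{-d/20}\le2^{-d/L^2}$. Every remaining $f$ satisfies $\kappa(60s)\le e^{-2s}$, so Lemma~\ref{lem:finish} yields
\[
\dist_{B_f}\big((R+60)s\big)\le\pr{\G^c}+e^{-2s}\,8^{s/2}=o(1).
\]
Finally, by~\eqref{eq:parameters},
\[
(R+60)s=\frac{2d}{\log_2(d/(7R))}\left(1+O\left(\frac1L\right)\right)=\frac{2d}L\left(1+O\left(\frac{\log L}L\right)\right).\qedhere
\]
\end{proof}

\section{Cutoff at a prescribed time}\label{sec:range}

The condition in Theorem~\ref{thm:range} is necessary by Theorem~\ref{thm:uniform} and~\eqref{eq:upper}. In this section we show that it is sufficient. After multiplying $T=T_d$ by a factor $1+o(1)$, we may assume that
\begin{equation}\label{eq:Trange}
\frac{2d}L\le T\le\frac d2(\log d-4\log\log d).
\end{equation}
We define
\[
\rho=e^{-T/d},\qquad D=d\left(1-h\left(\frac{1-\rho}2\right)\right),\qquad m=\left\lceil\frac{2dD}{TL}\right\rceil,\qquad K=\frac{mT}{2d}.
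\]
By~\eqref{eq:Trange} we have $\rho\ge(\log d)^2/\sqrt d$, and Pinsker's inequality gives $d\rho^2/2\le D\le d$. It follows that
\begin{equation}\label{eq:relations}
m\le d,\qquad m\to\infty,\qquad K\to\infty,\qquad KL=(1+o(1))D.
\end{equation}
The function $T\mapsto Te^{-T/d}$ attains its minimum on the interval~\eqref{eq:Trange} at an endpoint. Checking both endpoints, we also get
\begin{equation}\label{eq:separation}
\sqrt d\,\rho\,\min\{1,T/d\}\to\infty.
\end{equation}

\begin{definition}\label{def:hybrid}
Fix a normal basis $(e_i)$ and let $u_0,\ldots,u_{m-1}$ be independent and uniform on $\F$. We let $B$ be the tuple with $b_j=e_j+u_j$ for $j<m$ and $b_j=e_j$ for $m\le j<d$.
\end{definition}

By reducing modulo the span of $e_m,\ldots,e_{d-1}$, we see that $B$ is a basis with probability at least $1/4$. With $p_j$ as in~\eqref{eq:Pj}, we have
\begin{equation}\label{eq:split}
Z_t=Y_t+\sum_{j<m}p_j(\sigma)u_j,\qquad\text{where}\quad Y_t=\sum_{i<t}C_i\quad\text{and}\quad C_i=\xi_i\,e_{i+J_i}.
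\end{equation}
The variables $C_i$ are i.i.d., and $Y$ is the lazy walk on the hypercube with coordinate vectors $e_0,\ldots,e_{d-1}$. The polynomials $p_0,\ldots,p_{m-1}$ are determined by the \emph{pattern}
\[
\Pi_t=\{(i,J_i):i<t,\ \xi_i=1,\ J_i<m\}.
\]
For $y\in\F$ we write $|y|$ for its number of non-zero coordinates in the normal basis, and we set $\theta(y)=1-2|y|/d$.

\begin{lemma}\label{lem:concentration}
Fix $\varepsilon\in(0,1)$. If $t=\lfloor(1-\varepsilon)T\rfloor$, then $\theta(Y_t)\ge\rho$ with high probability. If $t=\lceil(1+\varepsilon)T\rceil$, then $|\theta(Y_t)|\le\rho$ with high probability. In both cases $|\Pi_t|/K-t/T\to0$ in probability.
\end{lemma}

\begin{proof}
The variable $\theta(Y_t)$ is an average of $d$ signs, each with mean $(1-1/d)^t$. Two distinct signs have covariance $(1-2/d)^t-(1-1/d)^{2t}\le0$, so the variance of $\theta(Y_t)$ is at most $1/d$. In the first case its mean is at least $\rho(1+\varepsilon T/(2d))$ for large $d$. In the second case its mean lies in $[0,\rho e^{-\varepsilon T/d}]$. The first two claims follow from~\eqref{eq:separation} and Chebyshev's inequality. The last holds because $|\Pi_t|$ is binomial with mean $Kt/T\to\infty$.
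\end{proof}

\subsection{The $\mathcal L^2$ estimate}

\begin{prop}\label{prop:hybrid}
Fix $\varepsilon\in(0,1)$ and let $t=\lceil(1+\varepsilon)T\rceil$. There is an event $\G$, determined by $(\xi_i,J_i)_{i<t}$ and holding with high probability, such that $\nu_B=\pr{Z_t\in\cdot\,,\G\mid B}$ satisfies
\[
\E{\|\nu_B\|^2\,\mathbf 1(B\text{ is a basis})}\le e^{o(K)}.
\]
\end{prop}

Before giving the proof we state a counting lemma, which is proved in Appendix~\ref{app:counting}. For $S\subseteq\{0,\ldots,t-1\}\times\{0,\ldots,m-1\}$ and $j<m$, let $p_j^S=\sum_{i:(i,j)\in S}x^i\in\F_2[x]$. For two such sets we define
\[
g_{S,S'}=\gcd\left(x^d-1,\ p_0^S+p_0^{S'},\ \ldots,\ p_{m-1}^S+p_{m-1}^{S'}\right).
\]

\begin{lemma}\label{lem:degenerate}
Let $r$ be an integer with $1\le r\le d$, let $k\ge0$ and let $z\in(0,1]$. The number of pairs $(S,S')$ with $|S|,|S'|\le k$ and $\deg g_{S,S'}\ge r$ is at most
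\[
d\,2^r\,z^{-2k}\exp\left(\frac{2mz^2(t+d)^2}r\right).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hybrid}]
Suppose first that $T>d\sqrt{\log d}$. We take $\G$ to be the whole space. If $B$ is a basis, then~\eqref{eq:cube} and~\eqref{eq:relations} give
\[
\log\|\nu_B\|^2\le d\rho^2e^{-2\varepsilon T/d}\le2De^{-2\varepsilon\sqrt{\log d}}=o(K).
\]

From now on we assume that $T\le d\sqrt{\log d}$. Then $t=d^{1+o(1)}$ and $K=d^{1-o(1)}$. We set
\[
\delta=\varepsilon/10,\qquad r=\lceil d^{1-\delta}\rceil,\qquad k_\pm=(1+\varepsilon\pm\delta)K,\qquad M=\lceil(\log d)^2\rceil,
\]
and note that $r=o(K)$. Let $\G$ be the event that $|\theta(Y_t)|\le\rho$, that $k_-\le|\Pi_t|\le k_+$, and that each $e_a$ occurs at most $M$ times among $C_0,\ldots,C_{t-1}$. The number of occurrences of $e_a$ is binomial with mean $O(\sqrt{\log d})$, so it exceeds $M$ with probability $o(1/d)$. Together with Lemma~\ref{lem:concentration}, this shows that $\G$ holds with high probability.

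We claim that, uniformly in $y$ and $S$,
\begin{equation}\label{eq:atom}
\pr{\G,\ Y_t=y,\ \Pi_t=S}\le2^{-d}\,d^{\,K-k_-+o(K)}.
\end{equation}
We may assume that $|\theta(y)|\le\rho$, that $|S|\ge k_-$ and that the elements of $S$ have distinct first coordinates, since otherwise the probability is zero. By the symmetry of the hypercube,
\[
\pr{Y_t=y}\le\binom d{|y|}^{-1}\le(d+1)\,2^{-d\,h(|y|/d)}\le(d+1)\,2^{D-d}.
\]
Now condition on the number of occurrences of each $e_a$ among the $C_i$. These numbers determine $Y_t$, and on $\G$ they are all at most $M$. Given them, $(C_i)_{i<t}$ is a uniformly random arrangement of a fixed multiset. The event $\{\Pi_t=S\}$ forces $C_i=e_{i+j}$ for every $(i,j)\in S$. Its conditional probability is therefore at most
\[
\frac{M^{|S|}}{t(t-1)\cdots(t-|S|+1)}\le\left(\frac{eM}t\right)^{|S|}\le d^{-k_-+o(K)}.
\]
Since $2^D=d^{K+o(K)}$ by~\eqref{eq:relations}, this proves~\eqref{eq:atom}.

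Take two independent trajectories driven by the same $B$, and use primes for the second. Then $\E{\|\nu_B\|^2}=2^d\,\pr{\G,\G',Z_t=Z_t'}$. We split this probability according to the degree of $g=g_{\Pi_t,\Pi_t'}$.

Given the two trajectories, $\sum_{j<m}(p_j+p_j')(\sigma)u_j$ is uniform on the subspace $g(\sigma)\F$. This subspace has codimension $\deg g$, because $\F\cong\F_2[x]/(x^d-1)$. By~\eqref{eq:split}, the pairs of trajectories with $\deg g<r$ thus contribute at most $2^r=e^{o(K)}$ to $\E{\|\nu_B\|^2}$.

For the other pairs we apply Lemma~\ref{lem:degenerate} with $k=k_+$ and $z^2=d^{-1-2\delta}$. Since $m\le d$, the argument of the exponential is at most $d^{1-\delta+o(1)}=o(K)$. The number of relevant pairs of patterns is therefore at most $d^{(1+2\delta)k_++o(K)}$.

Fix one such pair $(S,S')$, with $|S|\ge k_-$, and fix $B$. We have $\pr{\Pi_t=S}\le d^{-k_-}$. Once the first trajectory is given, the conditions $\Pi_t'=S'$ and $Z_t'=Z_t$ determine $Y_t'$ by~\eqref{eq:split}, so we can apply~\eqref{eq:atom} to the second trajectory. The pairs with $\deg g\ge r$ therefore contribute at most
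\[
d^{\,(1+2\delta)k_+-2k_-+K+o(K)}.
\]
The exponent equals $\big(-\varepsilon+\delta(5+2\varepsilon+2\delta)+o(1)\big)K$, which is negative for large $d$. This completes the proof.
\end{proof}

\subsection{Location of the cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:range} (prescribed cutoff time)]
Let $B$ be as in Definition~\ref{def:hybrid} and fix $\varepsilon\in(0,1)$.

For the lower bound let $t=\lfloor(1-\varepsilon)T\rfloor$ and $k=\lfloor(1-\varepsilon/2)K\rfloor$. By Lemma~\ref{lem:concentration}, with high probability $\theta(Y_t)\ge\rho$ and $|\Pi_t|\le k$. There are at most $2^{d-D}$ elements $y$ with $\theta(y)\ge\rho$. Since $tm\le2dK$, there are at most $(2edK/k)^k\le(16d)^k$ patterns of size at most $k$. Given $B$, the pair $(Y_t,\Pi_t)$ determines $Z_t$. So with high probability $Z_t$ lies in a set of $\pi$-measure at most
\[
2^{-D+(1-\varepsilon/2)K(L+4)},
\]
which tends to $0$ by~\eqref{eq:relations}. Hence $\dist_B(t)\to1$, uniformly over all values of $B$.

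For the upper bound we condition on $B$ being a basis, an event of probability at least $1/4$. Let $t=\lceil(1+\varepsilon)T\rceil$ and $n=\lceil\varepsilon T\rceil$. By Proposition~\ref{prop:hybrid} and Markov's inequality, $\|\nu_B\|\le e^{\varepsilon K/4}$ with high probability. By Lemma~\ref{lem:randomgap} with $W=\F$, we also have $\kappa(n)\le e^{3-\varepsilon K/2}$ with high probability. When both bounds hold, Lemma~\ref{lem:finish} gives
\[
\dist_B(t+n)\le\pr{\G^c}+e^{3-\varepsilon K/4}=o(1).
\]
These conclusions hold for every fixed $\varepsilon$, and hence also for some sequence $\varepsilon_d$ tending to $0$ slowly enough. Choosing for each large $d$ a basis which satisfies them, we obtain a sequence of bases with cutoff at time $T$.
\end{proof}

\appendix

\section{Proofs of the counting lemmas}\label{app:counting}

\begin{proof}[Proof of Lemma~\ref{lem:pairing}]
Write $E_{i,a}=2^iJ_{i,a}$. If $Q=0$, then every exponent occurs an even number of times. There is then a perfect matching of the $2Rk$ indices in which matched indices have equal exponents. By independence,
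\[
\pr{Q=0}\le\sum_{\mathcal M}\prod_{\{\beta,\gamma\}\in\mathcal M}\pr{E_\beta=E_\gamma},
\]
where $\mathcal M$ runs over the perfect matchings. We can build each matching by repeatedly choosing the partner of the first unmatched index. This shows that the sum is at most $q^{Rk}$, where
\[
q=\max_\beta\sum_{\gamma\ne\beta}\pr{E_\beta=E_\gamma}.
\]
For $i\le i'$, the equation $j=2^{i'-i}j'$ has at most $d\,2^{i-i'}+1$ solutions with $0\le j,j'<d$. For distinct indices $(i,a)$ and $(i',a')$ we thus have
\[
\pr{E_{i,a}=E_{i',a'}}\le\frac{2^{-|i-i'|}}d+\frac1{d^2}.
\]
Since $\sum_{i'\in\mathbb Z}2^{-|i-i'|}=3$ and $2Rk\le d$, we conclude that $q\le6R/d+2Rk/d^2\le7R/d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degenerate}]
Suppose that $\deg g_{S,S'}\ge r$. By multiplying together irreducible factors of $g_{S,S'}$ until the degree first reaches $r$, we find a divisor $g=g_0g_1$ of $g_{S,S'}$ with $\deg g\ge r$, $\deg g_0<r$ and $g_1$ irreducible. As $g_1$ divides $x^d-1$, there are at most $d\,2^r$ possibilities for $g$. We fix one of them, let $\ell\in[r,d]$ be its degree, and put $n=\lceil t/\ell\rceil$.

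Let $\Gamma$ be the sum of $z^{|U|+|U'|}$ over all pairs of subsets $U,U'$ of $\{0,\ldots,n\ell-1\}$ such that $g$ divides $\sum_{i\in U}x^i+\sum_{i\in U'}x^i$. The number of pairs $(S,S')$ with $|S|,|S'|\le k$ and $g\mid g_{S,S'}$ is at most $z^{-2k}\Gamma^m$. By orthogonality of characters,
\[
\Gamma=2^{-\ell}\sum_\psi\prod_{i=0}^{n\ell-1}\left(1+z(-1)^{\psi(x^i)}\right)^2,
\]
where $\psi$ runs over the linear functionals on $\F_2[x]/(g)$. Multiplication by $x$ is invertible in this ring, since $g$ divides $x^d-1$. We can therefore apply Lemma~\ref{lem:fold} to the $n$ consecutive blocks of length $\ell$. As $1,x,\ldots,x^{\ell-1}$ is a basis of the ring, this gives
\[
\Gamma\le2^{-\ell}\sum_\psi\prod_{i=0}^{\ell-1}\left(1+z(-1)^{\psi(x^i)}\right)^{2n}=\left(\frac{(1+z)^{2n}+(1-z)^{2n}}2\right)^\ell\le\cosh(2nz)^\ell\le e^{2\ell n^2z^2}.
\]
The lemma follows, because $\ell n^2\le(t+\ell)^2/\ell\le(t+d)^2/r$.
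\end{proof}

\end{document}
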